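\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dvm}{\operatorname{div}_{\mu}}
\newcommand{\Xd}{X_{\mathrm{d}}}
\newcommand{\Xo}{X_{\mathrm{o}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the well-posedness of Galbrun's equation\\ at lined walls with grazing flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galbrun's equation describes sound in a moving fluid in terms of the Lagrangian displacement. The standard model of an acoustically lined wall, the Ingard--Myers condition, is posed in the same variable. This condition is known to be ill-posed for uniform flow in straight ducts and a number of particular impedances. We show that in three dimensions the failure is universal. For every passive, locally reacting liner other than a pure spring, every wall shape, and every steady flow that slips along the liner, solutions do not depend continuously on the data, on any time interval and with any finite loss of derivatives. For subsonic flows, the problem is well-posed if and only if the flow vanishes on the liner. The obstruction comes from waves that are almost perpendicular to the flow. We show that such waves also make the modified Myers condition, which is the usual remedy, ill-posed in three dimensions. Finally, we prove that an arbitrarily small wall tension along the streamlines restores existence, uniqueness, and an energy estimate without loss of derivatives. This holds for arbitrary passive liners and subsonic vortical flows, with a bound on the growth rate that is independent of the impedance.
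\end{abstract}

\section{Introduction}
Small perturbations of an inviscid flow can be described by a single vector field, the Lagrangian displacement $w$. It obeys Galbrun's equation~\cite{Go97,HaBe19}
\begin{equation}
\rho_0D_0^2w-\nabla(\rho_0c_0^2\nabla\cdot w)+(\nabla p_0)\nabla\cdot w-(\nabla w)^T\nabla p_0-\rho_0(w\cdot\nabla)\varphi_0=\rho_0f.
\label{eq:G}
\end{equation}
Here $u_0$, $\rho_0$, $p_0$, $c_0$, and $\varphi_0$ are the velocity, density, pressure, speed of sound, and volume force of the background flow, $D_0=\partial_t+u_0\cdot\nabla$, and $f$ is a source. A common argument in favor of equation~\eqref{eq:G} is that wall conditions are easy to state, since the fluid and the wall must have the same normal displacement. The main example is the sound-absorbing liner of an aircraft engine duct. If the liner has impedance $Z$, the pressure perturbation $\delta p$ satisfies the Ingard--Myers condition~\cite{In59,My80}
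\begin{equation}
\delta p=Z(x,\partial_t)\,\partial_t(n\cdot w).
\label{eq:IM0}
\end{equation}

We ask for which liners, walls, and flows equations~\eqref{eq:G} and~\eqref{eq:IM0} form a well-posed problem, and what must be changed when they do not. Our answers, in three dimensions, are as follows.
\begin{itemize}
\item If the flow slips at a single point of a smoothly varying passive liner, and the liner is not a pure spring there, the problem is ill-posed (Theorem~\ref{th:ill}). The shape of the wall and the Mach number play no role.
\item If a term $\varepsilon(u_0\cdot\nabla)^*(u_0\cdot\nabla)(n\cdot w)$ with $\varepsilon>0$ is added to the right side of condition~\eqref{eq:IM0}, the problem is well-posed for passive liners and all subsonic flows (Theorem~\ref{th:well}). Together, the two results show that condition~\eqref{eq:IM0} itself is well-posed exactly when there is no slip (Theorem~\ref{th:iff}).
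\item The modified Myers condition, which accounts for a boundary layer to first order in its thickness, has unbounded growth rates for all the usual liner models (Theorem~\ref{th:mod}). For a flat wall we give a condition of the same formal accuracy that is well-posed.
\end{itemize}

\subsection{Previous works on Galbrun's equation and on lined walls}
H\"agg and Berggren~\cite{HaBe19} study the time-dependent equation~\eqref{eq:G} by way of the linearized Euler equations, for flows tangential to the boundary. Their wall condition makes the normal component of the Eulerian velocity perturbation proportional to the pressure. It is dissipative for every such flow, but it agrees with condition~\eqref{eq:IM0} only in the absence of slip. Halla and Hohage~\cite{HaHo21} prove well-posedness of the damped time-harmonic equation with prescribed normal displacement. From their work we borrow the idea of testing the two parts of a weighted Helmholtz decomposition differently. Time-harmonic problems with vortical flows are also treated in~\cite{Bo12,BeJoMe22}, and time-harmonic scalar problems with Myers-type conditions in~\cite{LuMe14,Al25}.

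Condition~\eqref{eq:IM0} is the limit, at fixed frequency and wavenumber, of a vanishingly thin inviscid boundary layer~\cite{EvBe72}. Brambley~\cite{Br09} showed by normal modes that it is ill-posed for uniform flow in a straight duct, for the mass--spring--damper, three-parameter, and Helmholtz resonator models. This is the closest precursor of Theorem~\ref{th:ill}, and it explains the instabilities seen in time-domain computations~\cite{BrGa13}. The argument lets the streamwise wavenumber tend to infinity, and its outcome depends on the behavior of $Z$ at high frequencies. It leaves open whether a better impedance model could remove the problem. We will see that some dissipative liners indeed pass this test, and are nevertheless ill-posed.

Rienstra and Darau~\cite{RiDa11} and Brambley~\cite{Br11} regularized the condition by keeping a small boundary layer thickness; see also~\cite{KhBr16}. The observation that a boundary layer acts in part as a tension along the wall is due to Brambley~\cite{Br11}. Bending stiffness is another regularization~\cite{BrPe06}. The stability analyses of these models that we know of concern flat walls or straight ducts, at fixed spanwise wavenumber or azimuthal order. Energy methods are available for a uniform subsonic potential flow over an elastic plate~\cite{We11}, and our estimate of the irrotational part of $w$ is in the same spirit. We are not aware of an earlier time-domain result for general passive impedances with slip, or for such liners on curved walls in non-uniform flow.

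\section{Galbrun's equation with a lined wall}
\label{sec:model}
Let $\Omega\subset\R^3$ be a domain with smooth boundary. It may be unbounded, so infinite ducts and exterior domains are included. We assume that the outward unit normal $n$ extends to a smooth bounded field on $\bar\Omega$ with bounded gradient. The liner is an open subset $\Gamma$ of $\partial\Omega$, and the remaining part of the wall is rigid.

The background flow is steady and smooth on $\bar\Omega$. The fields $u_0,\rho_0,c_0,\nabla p_0,\varphi_0$ and their derivatives are bounded, $\rho_0$ and $c_0$ are bounded away from zero, and
\begin{equation}
\nabla\cdot(\rho_0u_0)=0,\qquad u_0\cdot\nabla p_0=c_0^2\,u_0\cdot\nabla\rho_0,\qquad n\cdot u_0=0\ \text{on }\partial\Omega.
\label{eq:flow}
\end{equation}
We also assume that there is a function $\mu$, bounded above and below by positive constants, with
\[
\frac{\nabla\mu}{\mu}=\frac{\nabla p_0}{\rho_0c_0^2}.
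\]
For homentropic flows, as in~\cite{HaBe19}, we take $\mu=\rho_0$. For a perfect gas with adiabatic exponent $\gamma_0$ and arbitrary entropy distribution, we take $\mu=p_0^{1/\gamma_0}$. We write
\[
X=u_0\cdot\nabla,\qquad Bw=(w\cdot\nabla)u_0,\qquad \theta=\mu/\rho_0,\qquad \dvm w=\mu^{-1}\nabla\cdot(\mu w).
\]
Relations~\eqref{eq:flow} imply that $X\theta=0$ and $\nabla\cdot(\mu u_0)=0$.

The Eulerian pressure perturbation is
\[
\delta p[w]=-\rho_0c_0^2\nabla\cdot w-w\cdot\nabla p_0=-\rho_0c_0^2\dvm w.
\]
Using this expression to eliminate $\nabla\cdot w$ from equation~\eqref{eq:G}, and writing $A(x,s)=sZ(x,s)$, we arrive at the problem
\begin{subequations}
\label{eq:P}
\begin{align}
\G(\partial_t)w:=(\partial_t+X)^2w+\theta\nabla\big(\mu^{-1}\delta p[w]\big)+Mw&=f&&\text{in }\Omega,\label{eq:Pa}\\
\B(\partial_t)w:=\delta p[w]-A(x,\partial_t)(n\cdot w)&=0&&\text{on }\Gamma,\label{eq:Pb}\\
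n\cdot w&=0&&\text{on }\partial\Omega\setminus\Gamma,\label{eq:Pc}
\end{align}
\end{subequations}
where $M=\rho_0^{-1}\nabla^2p_0-(\rho_0c_0)^{-2}\nabla p_0\nabla p_0^T-\nabla\varphi_0$ is a bounded matrix field. The Eulerian velocity perturbation $\delta u=(\partial_t+X-B)w$ satisfies $n\cdot\delta u=(\partial_t+X-n\cdot Bn)(n\cdot w)$ on the wall. Thus condition~\eqref{eq:Pb} is Myers' condition~\cite{My80}, including its curvature term.

Since the liner has memory, we start the system from rest and drive it by the source. By a \emph{classical solution} of problem~\eqref{eq:P} we mean a solution $w\in C^\infty(\R\times\bar\Omega)^3$ that vanishes for $t\le0$ and for $x$ outside a compact set, and all of whose derivatives are $O(e^t)$. A minimal requirement for well-posedness is that, for some $\tau>0$, some integer $N\ge0$, and some constant $C$, all classical solutions satisfy
\begin{equation}
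\|w\|_{L^2((0,\tau)\times\Omega)}\le C\|f\|_{H^N((0,\tau)\times\Omega)}.
\tag{H}\label{eq:H}
\end{equation}

\section{Preliminaries}
\label{sec:prel}
We write $\sigma=\Re s$. An impedance $Z(s)$ is \emph{passive} if it is holomorphic for $\sigma>0$, real for real $s$, and satisfies $\Re Z\ge0$. This is the usual expression of causality and of the fact that the wall produces no energy. By Cauer's representation theorem~\cite{Ca32}, every passive impedance has the form
\begin{equation}
Z(s)=ms+\int_{[0,\infty)}\frac{s}{s^2+\xi^2}\dd\nu(\xi),\qquad m\ge0,\quad\nu\ge0,\quad\int\frac{\mathrm{d}\nu(\xi)}{1+\xi^2}<\infty.
\label{eq:Cauer}
\end{equation}
We call $Z$ a \emph{spring} if $A(s)=sZ(s)$ is constant. A spring has no mass and absorbs no sound.

\begin{lem}
\label{lem:Z}
Let $Z$ be passive. Then
\begin{equation}
\frac{\sigma}{1+|s|^2}Z(1)\le\Re Z(s)\le|Z(s)|\le\frac{1+|s|^2}{\sigma}Z(1).
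\label{eq:Harnack}
\end{equation}
If $Z$ is not a spring, then $A$ is positive and increasing on $(0,\infty)$, $A'(1)>0$, and
\begin{equation}
|A(s)-A(s_0)|\ge\frac{A'(1)}{8s_0^3}\,|s-s_0|\qquad\text{for }s_0\ge4,\ |s-s_0|\le1.
\label{eq:gap}
\end{equation}
\end{lem}
\begin{proof}
Let $r=|s-1|/|s+1|$. The Schwarz lemma gives $\frac{1-r}{1+r}Z(1)\le\Re Z(s)\le|Z(s)|\le\frac{1+r}{1-r}Z(1)$. Since $\frac{1+r}{1-r}=(|s+1|+|s-1|)^2/(4\sigma)\le(1+|s|^2)/\sigma$, inequalities~\eqref{eq:Harnack} follow.

Formula~\eqref{eq:Cauer} gives
\[
\frac{A(s)-A(s_0)}{s^2-s_0^2}=m+\int\frac{\xi^2\dd\nu(\xi)}{(s^2+\xi^2)(s_0^2+\xi^2)},\qquad
\frac{A'(1)}{2}=m+\int\frac{\xi^2\dd\nu(\xi)}{(1+\xi^2)^2}.
\]
These quantities are positive for real $s,s_0>0$, unless $m=0$ and $\nu$ is concentrated at the origin, in which case $Z$ is a spring. For $s$ and $s_0$ as in~\eqref{eq:gap} we have $|\arg(s^2+\xi^2)|\le\pi/3$ and $|s|^2\le2s_0^2$. Hence $\Re(s^2+\xi^2)^{-1}\ge(4s_0^2(1+\xi^2))^{-1}$. The real part of the first quotient is therefore at least $A'(1)/(8s_0^4)$, and $|s+s_0|\ge s_0$.
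\end{proof}

From now on, $Z(x,\cdot)$ is passive for each $x\in\Gamma$ and measurable in $x$. We say that $Z$ is \emph{regular} at $x_0\in\Gamma$ if, near $x_0$, it is smooth in $(x,s)$ and each $x$-derivative is bounded by a constant times a power of $|s|$ for $\sigma\ge1$. The standard models, such as $ms+R+K/s$ and $ms+R+\rho_0c_0\coth(sL/c_0)$ with $L>0$, are regular when their parameters are smooth.

By inequalities~\eqref{eq:Harnack}, $A=O(|s|^3)$ for $\sigma\ge1$. For $j\ge5$, the kernel
\[
\mathcal{K}_j(x,t)=\frac1{2\pi i}\int_{\sigma=1}e^{st}s^{-j}A(x,s)\dd s
\]
is thus real, vanishes for $t\le0$, and is $O(e^t)$. For smooth $\phi$ whose derivatives are $O(e^{2t})$ as $t\to-\infty$, we define $A(x,\partial_t)\phi=\mathcal{K}_j*\partial_t^j\phi$, which does not depend on $j$. This operator is causal, and it maps $e^{st}$ to $A(x,s)e^{st}$ for $\sigma\ge2$. Near a regular point, any given number of $x$-derivatives of $\mathcal{K}_j$ are $O(e^t)$ once $j$ is large. Hence, for each $l$ there is an $l'$ such that, for $\phi$ supported near that point,
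\begin{equation}
\max_{|\alpha|\le l}\ \sup_{t\le\tau,\,x}|\partial^\alpha_{t,x}A(x,\partial_t)\phi|\le C_{l,\tau}\max_{|\alpha|\le l'}\ \sup_{t\le\tau,\,x}e^{-2t}|\partial_{t,x}^\alpha\phi|.
\label{eq:memory}
\end{equation}

\subsection{Notations}
Functions are complex valued. We let $H=L^2(\Omega)^3$ with inner product $(w,w')=\int_\Omega\rho_0\,w\cdot\bar w'$ and norm $\|\cdot\|$, and we use the same weighted norm for scalars. The norm of $L^2(\partial\Omega)$ is $\|\cdot\|_{\partial\Omega}$. For a Hilbert space $E$, the space $L^2_\sigma(E)$ consists of the functions $f$ with $e^{-\sigma t}f\in L^2(\R;E)$. Its norm is written $\|\cdot\|_\sigma$, and $\hat f(s)=\int e^{-st}f(t)\dd t$.

\section{Ill-posedness of the Ingard--Myers condition}
\label{sec:ill}
\subsection{Waves across the flow}
\label{sec:modes}
The mechanism can be seen in the half space $x_3>0$, with a uniform flow $u_0=Ue_1$, $U\ne0$, and constant $\rho_0$, $c_0$, $p_0$, and $Z$. Take $\varphi_0=0$, $f=0$, and $\delta p=\exp(st+ik_1x_1+ik_2x_2-\gamma x_3)$ with $\sigma>0$. Equation~\eqref{eq:Pa} gives
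\begin{equation}
n\cdot w=-\frac{\gamma\,\delta p}{\rho_0q^2},\qquad\kappa=Uk_1,\quad q=s+i\kappa,\quad\gamma=\big(|k|^2+q^2/c_0^2\big)^{1/2},\quad\Re\gamma>0,
\label{eq:mode}
\end{equation}
so condition~\eqref{eq:Pb} becomes
\begin{equation}
\rho_0q^2/\gamma+A(s)=0.
\label{eq:disp}
\end{equation}
Now let $k_2=h^{-2}$ and $\kappa=\kappa_0/h$, and let $h\to0$ with $s$ fixed. The limit of relation~\eqref{eq:disp} is $A(s)=\rho_0\kappa_0^2$. Any $s>0$ solves this equation for a suitable $\kappa_0$, and the root is simple unless the liner is a spring. Thus the balance between wall stiffness and Bernoulli suction can be tuned to any prescribed growth rate.

\begin{rmrk}
Neither the third dimension nor the exception can be dropped from this argument. Let $Z=K/(s+b)$ with $K,b>0$, which is a spring and a damper in series. Suppose that relation~\eqref{eq:disp} had roots with $\sigma\to\infty$ at fixed $k_2$. Then $|q|\to\infty$, $A=K+O(|s|^{-1})$, and $|\gamma|\sim\rho_0|q|^2/K$. Hence $|k_1|$ and $|s|$ are of order $|q|^2$, and $q^2=-K\rho_0^{-1}|k_1|(1+O(|q|^{-2}))$. This gives $\sigma=\Re q\to0$, a contradiction. So this dissipative liner has bounded growth rates at each fixed $k_2$.

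For a spring $A=K\geq0$, relation~\eqref{eq:disp} has no roots with $\sigma>0$ at all. Indeed, $\arg\gamma$ lies between $0$ and $\arg q$, so $\bar q$ times the left side has positive real part.\qed
\end{rmrk}

For a general wall and flow there are no normal modes. We will instead solve a \emph{forced} problem approximately, for $s$ on a circle around a large real $s_0$, where the problem is elliptic. Integration around the circle removes the forcing and leaves a growing residue. The use of asymptotic solutions to disprove an estimate goes back to Lax~\cite{La57}.

\subsection{Approximate solutions}
Assume that $x_0\in\Gamma$, that $u_0(x_0)\ne0$, and that $Z$ is regular at $x_0$ and $Z(x_0,\cdot)$ is not a spring. Since $u_0$ is tangential, there are flow-box coordinates $y=(y',y_3)=(y_1,y_2,y_3)$ centered at $x_0$ in which
\[
X=\partial_1:=\partial/\partial y_1,\qquad\Omega=\{y_3>0\}.
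\]
We work in a small coordinate box whose bottom lies in $\Gamma$ and on which $A(y',1)$ and $\partial_sA(y',1)$ are bounded away from zero. Vectors keep their Cartesian components. We fix smooth cutoffs $\chi(y')$ and $\zeta(y_3)$ that equal one near the origin and whose product is supported in the box.

\begin{lem}
\label{lem:approx}
Let $L,\tau>0$ and let $J\ge2$ be an integer. For small $h>0$, put $s_0=L\log(1/h)$ and $\mathcal{C}=\{s:|s-s_0|=1\}$. There are smooth fields $w_h(\cdot,s)$, continuous in $s\in\mathcal{C}$ and supported in $\operatorname{supp}\chi\zeta$, and a function $g_h$ on $\Gamma$ that is independent of $s$, such that for every $l\ge0$
\begin{equation}
\|w_h\|_{C^l}\lesssim h^{-2l-1},\qquad\|\G(s)w_h\|_{C^l}+\|\B(s)w_h-g_h\|_{C^l(\Gamma)}\lesssim h^{J-2l-4}.
\label{eq:res}
\end{equation}
Moreover,
\begin{equation}
v_h(t):=\frac1{2\pi i}\oint_{\mathcal{C}}e^{st}w_h(\cdot,s)\dd s\quad\text{satisfies}\quad\|v_h\|_{L^2((\tau/2,\tau)\times\Omega)}\gtrsim h^{2-L\tau/2}.
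\label{eq:lower}
\end{equation}
The implied constants are independent of $h$ and $s$.
\end{lem}
\begin{proof}
A smooth function of $y'$ that depends on $s_0\ge4$ and, continuously, on $s\in\mathcal{C}$ will be called \emph{tame} if each of its derivatives is bounded by a constant times a power of $s_0$. Sums, products, and derivatives of tame functions are tame. So is the reciprocal of a tame function whose modulus is bounded below by a constant times a power of $s_0$. By regularity, $A(y',s)$ and $A(y',s_0)$ are tame. Note that every fixed power of $s_0$ is $O(h^{-1})$.

On the wall we write $\nabla y_3=-a_3n$ and $\nabla y_2=e-a_2n$, where $a_3>0$ and $e$ is tangential and nonzero. We define
\[
\kappa(y')=\left(\frac{A(y',s_0)|e|}{\rho_0}\right)^{1/2},\qquad\psi(y')=\int_0^{y_1}\kappa(y_1',y_2)\dd y_1',\qquad\Phi=\frac{y_2}{h^2}+\frac{\psi(y')}{h}.
\]
Since $A(y',s_0)\ge A(y',1)$, the function $\kappa$ is bounded away from zero, and $\kappa$, $1/\kappa$, and $\psi$ are tame.

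For a pair $(w,p)$, put
\[
E_1=\rho_0(s+\partial_1)^2w+\nabla p-p\,\frac{\nabla\mu}{\mu}+\rho_0Mw,\qquad E_2=\dvm w+\frac{p}{\rho_0c_0^2}.
\]
Then
\begin{equation}
\delta p[w]=p-\rho_0c_0^2E_2,\qquad\rho_0\G(s)w=E_1-\mu\nabla(\mu^{-1}\rho_0c_0^2E_2).
\label{eq:E}
\end{equation}
We insert $(w,p)=e^{i\Phi}(W,\Pi)(y',r)$ with $r=y_3/h^2$. Acting on the profiles $(W,\Pi)$, the operators $h(s+\partial_1)$ and $h^2\nabla$ become
\[
i\kappa+h(s+\partial_1)\qquad\text{and}\qquad i\nabla y_2+\nabla y_3\,\partial_r+ih\nabla\psi+h^2(\nabla y_1\,\partial_1+\nabla y_2\,\partial_2).
\]
Taylor expansion of the coefficients in $y_3=h^2r$ gives
\[
h^2e^{-i\Phi}(E_1,E_2)=\sum_{j=0}^Jh^j\mathcal{E}_j(W,\Pi)+h^{J+1}\mathcal{R}(W,\Pi).
\]
Here $\mathcal{E}_j$ and $\mathcal{R}$ are differential operators in $(y',r)$. The coefficients of $\mathcal{E}_j$ are polynomials in $r$ with tame coefficients. Those of $\mathcal{R}$, and their derivatives, are bounded by powers of $s_0(1+r)$. The leading operator is
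\[
\mathcal{E}_0(W,\Pi)=(-\rho_0\kappa^2W+\mathfrak{d}\Pi,\ \mathfrak{d}\cdot W),\qquad\mathfrak{d}=ie-n(a_3\partial_r+ia_2),
\]
with coefficients evaluated on the wall.

Let $\lambda(y')=(|e|+ia_2)/a_3$. Let $\mathcal{P}$ be the set of functions $e^{-\lambda r}\sum_{j=0}^{d}c_j(y')r^j$, with $d$ independent of $s_0$ and $s$, and with tame $c_j$ supported in $\operatorname{supp}\chi$. This set is invariant under each $\mathcal{E}_j$. We claim that, for data $F_1,F_2\in\mathcal{P}$ and tame $g$ supported in $\operatorname{supp}\chi$, the problem
\begin{equation}
\mathcal{E}_0(W,\Pi)=(F_1,F_2),\qquad\big(\Pi-A(y',s)\,n\cdot W\big)\big|_{r=0}=g
\label{eq:cell}
\end{equation}
has a solution in $\mathcal{P}$. The differential equations are equivalent to
\[
W=\frac{\mathfrak{d}\Pi-F_1}{\rho_0\kappa^2},\qquad\big((a_3\partial_r+ia_2)^2-|e|^2\big)\Pi=\rho_0\kappa^2F_2+\mathfrak{d}\cdot F_1.
\]
After conjugation by $e^{-\lambda r}$, the last operator is $a_3^2\partial_r^2-2a_3|e|\partial_r$, which maps polynomials onto polynomials. This gives a particular solution in $\mathcal{P}$. To it we may add multiples of the homogeneous solution
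\[
W=\frac{ie+|e|n}{\rho_0\kappa^2}\,e^{-\lambda r},\quad\Pi=e^{-\lambda r},\qquad\text{for which}\qquad\big(\Pi-A\,n\cdot W\big)\big|_{r=0}=1-\frac{A(y',s)}{A(y',s_0)}.
\]
By inequality~\eqref{eq:gap}, the last function has a tame reciprocal. This proves the claim.

Let $(W_0,\Pi_0)$ solve problem~\eqref{eq:cell} with $F_1=F_2=0$ and $g=\chi$, so that
\begin{equation}
W_0=\frac{\chi\,(ie/|e|+n)\,e^{-\lambda r}}{A(y',s_0)-A(y',s)}.
\label{eq:W0}
\end{equation}
For $1\le j\le J$, let $(W_j,\Pi_j)$ solve it with $g=0$ and $(F_1,F_2)=-\sum_{j'=1}^j\mathcal{E}_{j'}(W_{j-j'},\Pi_{j-j'})$. We set
\[
(w_h,p_h)=\zeta(y_3)e^{i\Phi}\sum_{j=0}^Jh^j(W_j,\Pi_j),\qquad g_h=\chi e^{i\Phi}.
\]
Then $p_h-A\,n\cdot w_h=g_h$ on $\Gamma$. The profiles decay exponentially in $r$, so the derivatives of $\zeta$ contribute $O(e^{-c/h^2})$, and $E_1$ and $E_2$ are bounded by $h^{J-1}$ times a power of $s_0$. Each spatial derivative costs a factor $h^{-2}$ and a power of $s_0$. In view of relations~\eqref{eq:E}, estimates~\eqref{eq:res} follow.

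By inequality~\eqref{eq:gap}, the only pole of expression~\eqref{eq:W0} in the disc bounded by $\mathcal{C}$ is a simple one at $s_0$. Thus, where $\chi=1$, $0<r<1$, and $0\le t\le\tau$,
\[
v_h=-e^{i\Phi}e^{s_0t}\left(\frac{(ie/|e|+n)\,e^{-\lambda r}}{\partial_sA(y',s_0)}+O(h^{1/2})\right),
\]
where the error comes from the terms with $j\ge1$. Cauchy's estimate gives $|\partial_sA(y',s_0)|\lesssim s_0^3$. Hence $|v_h|\gtrsim s_0^{-3}e^{s_0t}$ on a set of volume comparable to $h^2$. Since $e^{s_0}=h^{-L}$, this proves the bound in~\eqref{eq:lower}.
\end{proof}

\subsection{Failure of continuous dependence}
\begin{thm}
\label{th:ill}
Assume that there is a point $x_0\in\Gamma$ at which $u_0\ne0$ and at which the passive impedance $Z$ is regular and not a spring. Then estimate~\eqref{eq:H} fails for every $\tau>0$ and every $N$. More precisely, there are classical solutions $w_j$ of problem~\eqref{eq:P}, supported in any prescribed neighborhood of $x_0$, whose sources $f_j$ satisfy
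\[
\|f_j\|_{C^N([0,\tau]\times\bar\Omega)}\to0,\qquad\text{while}\qquad\|w_j\|_{L^2((0,\tau)\times\Omega)}\to\infty.
\]
\end{thm}
\begin{proof}
Since $\tau$ is arbitrary and the problem is invariant under time translations, we may work on the interval $(-\tau,\tau)$, with solutions that vanish for $t\le-\tau$. Let $\omega\in C_c^\infty((-\tau,2\tau))$ equal one on $[0,\tau]$, and let $v_h$ be given by Lemma~\ref{lem:approx}, with $L$ and $J$ to be chosen. For $t\le\tau$ we write $\omega v_h=v_h-v_h^-$, where $v_h^-=(1-\omega)v_h$ vanishes on $[0,\tau]$. All $C^l$ norms below are taken over $|t|\le\tau$.

We first consider $v_h^-$. On $\mathcal{C}$ we have $\sigma\ge2$. So, by estimates~\eqref{eq:res}, the derivatives of $v_h^-$ of order at most $l$ are $O(h^{-2l-2}e^{2t})$ for $t\le\tau$. By estimate~\eqref{eq:memory}, there is an exponent $N_1\ge0$, \emph{independent of $L$ and $J$}, such that
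\[
\|\G(\partial_t)v_h^-\|_{C^{N+2}}+\|\B(\partial_t)v_h^-\|_{C^{N+2}}\lesssim h^{-N_1}.
\]
Next we consider $v_h$. Since $g_h$ is independent of $s$, we have $\oint e^{st}g_h\dd s=0$, and therefore
\[
\G(\partial_t)v_h=\frac1{2\pi i}\oint_{\mathcal{C}}e^{st}\G(s)w_h\dd s,\qquad\B(\partial_t)v_h=\frac1{2\pi i}\oint_{\mathcal{C}}e^{st}\big(\B(s)w_h-g_h\big)\dd s.
\]
By estimates~\eqref{eq:res}, both are $O(h^{J-2N-9-L\tau})$ in $C^{N+2}$. We choose $L$ with $L\tau/2\ge N_1+4$, and then $J\ge2N+9+L\tau$. By causality of $A(x,\partial_t)$, the functions $F=\G(\partial_t)(\omega v_h)$ and $g=\B(\partial_t)(\omega v_h)$ are then $O(h^{-N_1})$ in $C^{N+2}$. On the other hand, the bound in~\eqref{eq:lower} gives $\|\omega v_h\|_{L^2((-\tau,\tau)\times\Omega)}\gtrsim h^{-N_1-2}$.

It remains to remove the boundary residual $g$. This function is smooth, vanishes for $t\le-\tau$ and for $y'\notin\operatorname{supp}\chi$, and has derivatives of size $O(e^t)$. The field
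\[
w^\sharp=\frac{\zeta(y_3)\,y_3\,g(t,y')}{a_3\rho_0c_0^2}\,n
\]
satisfies $n\cdot w^\sharp=0$ and $\delta p[w^\sharp]=g$ on the wall, and it is $O(h^{-N_1})$ in $C^{N+2}$. Hence $w=h^{N_1+1}(\omega v_h-w^\sharp)$ is a classical solution. Its source $h^{N_1+1}(F-\G(\partial_t)w^\sharp)$ is $O(h)$ in $C^N$, whereas its $L^2$ norm is at least a constant times $h^{-1}$. Letting $h\to0$ completes the proof.
\end{proof}

\begin{rmrk}
The operators are real, so the $w_j$ can be taken real. The construction is local. It is therefore unaffected by inlets, outlets, or other wall conditions away from $x_0$.\qed
\end{rmrk}

\section{Existence and an energy estimate for walls with streamwise tension}
\label{sec:well}
In this section the flow is subsonic, that is,
\begin{equation}
\mathrm{Ma}:=\sup_\Omega|u_0|/c_0<1.
\label{eq:sub}
\end{equation}
We replace condition~\eqref{eq:Pb} by
\begin{equation}
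\delta p[w]=A(x,\partial_t)\eta+\varepsilon X^*X\eta\quad\text{on }\Gamma,\qquad\eta=n\cdot w,
\label{eq:tension}
\end{equation}
where $X^*$ is the formal adjoint of $X$ in $L^2(\partial\Omega)$ and $0<\varepsilon\le1$. The new term is a tension along the wall streamlines, and it vanishes on any part of the liner where the flow does not slip. The impedance need not be regular. We only require that
\begin{equation}
0<\inf_\Gamma Z(x,1)\le\sup_\Gamma Z(x,1)<\infty.
\label{eq:Zbounds}
\end{equation}

\subsection{Weak formulation}
It costs nothing to treat a larger class of walls. Let $Y$ be a Hilbert space, continuously embedded in $L^2(\partial\Omega)$, whose elements vanish outside $\Gamma$ and have a distributional derivative $X\eta\in L^2(\partial\Omega)$. Let $b_s$ be bounded sesquilinear forms on $Y$, holomorphic for $\sigma>0$. We assume that, for some $\sigma_1\ge1$,
\begin{equation}
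\Re\big(\bar s\,b_s(\eta,\eta)\big)\ge\sigma\|\eta\|_Y^2\quad\text{for }\sigma\ge\sigma_1,\qquad\|\eta\|_Y^2\ge\varepsilon\|X\eta\|_{\partial\Omega}^2.
\tag{W}\label{eq:W}
\end{equation}
For condition~\eqref{eq:tension}, $Y$ consists of all $\eta\in L^2(\partial\Omega)$ that vanish outside $\Gamma$ and have $X\eta\in L^2(\partial\Omega)$, and
\begin{equation}
b_s(\eta,\eta')=\int_\Gamma A(x,s)\eta\bar\eta'+\varepsilon\int_{\partial\Omega}X\eta\,X\bar\eta',\qquad\|\eta\|_Y^2=\frac12\int_\Gamma Z(x,1)|\eta|^2+\varepsilon\|X\eta\|_{\partial\Omega}^2.
\label{eq:b}
\end{equation}
Thus the liner is held fixed at those edges that the flow crosses. Since $\Re(\bar sA)=|s|^2\Re Z$, inequalities~\eqref{eq:Harnack} show that~\eqref{eq:W} holds with $\sigma_1=1$.

A field $w\in H$ with $\dvm w\in L^2(\Omega)$ has normal trace $\eta\in L^2(\partial\Omega)$ if
\begin{equation}
\int_\Omega\mu\,(w\cdot\nabla\phi+\phi\dvm w)=\int_{\partial\Omega}\mu\,\eta\,\phi\qquad\text{for all }\phi\in C_c^\infty(\bar\Omega).
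\label{eq:Green}
\end{equation}
By density, the formula then holds for $\phi\in H^1(\Omega)$. We define
\[
V=\{w\in H:\ Xw\in H,\ \dvm w\in L^2(\Omega),\ \eta=n\cdot w\in Y\},
\]
which is a Hilbert space with its natural norm, and
\[
a_s(w,w')=\big((s+X)w,(\bar s-X)w'\big)+(c_0\dvm w,c_0\dvm w')+(Mw,w')+b_s(\eta,\eta').
\]
This form results from testing equation~\eqref{eq:Pa} with $w'\in V$ and using formula~\eqref{eq:Green} and the wall condition. Given $f\in L^2_\sigma(H)$, we call $w\in L^2_\sigma(H)$ a \emph{weak solution} if, for almost all $s$ with real part $\sigma$,
\begin{equation}
\hat w(s)\in V\quad\text{and}\quad a_s(\hat w(s),w')=(\hat f(s),w')\quad\text{for all }w'\in V.
\label{eq:weak}
\end{equation}
This is the usual notion of solution for evolution equations with memory; see for instance~\cite{Pi09}.

The difficulty is that the wall is passive with respect to $\partial_t$, whereas vorticity is transported by $D_0$. Testing with $\partial_tw$ produces the negative term $-\|Xw\|^2$, and testing with $D_0w$ destroys the sign of the wall term. We therefore use a different multiplier for each part of $w$.

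\subsection{Splitting the displacement}
The flow $\phi_t$ of $u_0$ is a group of diffeomorphisms of $\bar\Omega$ that preserves the measures $\rho_0\,\mathrm{d}x$ and $\mu\,\mathrm{d}x$. So $w\mapsto w\circ\phi_t$ is a unitary group on $H$. The dense subspace $C_c^\infty(\Omega)^3$ is invariant, hence a core for the generator~\cite[Section II.1]{EnNa00}. It follows that $X$ is skew-adjoint on the domain $D(X)=\{w\in H:Xw\in H\}$.

Let $H_1$ be the closure in $H$ of $\{\theta\nabla\phi:\phi\in C_c^\infty(\bar\Omega)\}$, and let $H_0=H_1^\perp$. Then $H_0$ consists of the fields with $\dvm w=0$ and zero normal trace. We denote the orthogonal projections onto $H_0$ and $H_1$ by $P$ and $Q$.

\begin{lem}
\label{lem:split}
The projections $P$ and $Q$ preserve $D(X)$, and $X=\Xd+\Xo$, where $\Xd=PXP+QXQ$ is skew-adjoint on $D(X)$ and $\Xo=QBP-PB^TQ$ is bounded and skew-adjoint. Moreover, $\Xo$ preserves $D(X)$, and the commutator $[X,\Xo]$ is bounded on $H$.
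\end{lem}
\begin{proof}
The operators $S_tw=(\nabla\phi_t)^{-1}w\circ\phi_t$ form a strongly continuous group on $H$. By the same core argument, its generator is $X-B$ with domain $D(X)$. Since $S_tw\cdot\nabla(\phi\circ\phi_t)=(w\cdot\nabla\phi)\circ\phi_t$, the group preserves $H_0$. The generator of its restriction is $X-B$ on $D(X)\cap H_0$. In particular, $QXz=QBz$ for $z\in D(X)\cap H_0$.

On this domain, $X_0:=PX=(X-B)+PB$ is a bounded perturbation of a group generator, so it generates a group on $H_0$. Being skew-symmetric, $X_0$ is then skew-adjoint. For $w\in D(X)$ and $z\in D(X)\cap H_0$,
\[
(Pw,X_0z)=(w,Xz-QBz)=-(Xw+B^TQw,z).
\]
Hence $Pw\in D(X_0^*)=D(X)\cap H_0$ and $PXPw=PXw+PB^TQw$. We have shown that $QXP=QBP$ and $PXQ=-PB^TQ$ on $D(X)$, which gives the decomposition. Finally, $[X,P]=QXP-PXQ$ is bounded, and $[X,B]$ and $[X,B^T]$ are multiplications by bounded matrices. This gives the last assertion.
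\end{proof}

The next lemma controls the negative term on $H_1$. It is the only place where condition~\eqref{eq:sub} and the tension are used. From here on, $C$ and $c$ denote positive constants that depend only on $\Omega$ and the background flow.

\begin{lem}
\label{lem:Garding}
There is an $\alpha\in(0,1)$, depending only on $\mathrm{Ma}$, such that every $v\in V\cap H_1$, with $\eta=n\cdot v$, satisfies
\[
\|Xv\|^2\le\alpha\big(\|c_0\dvm v\|^2+\varepsilon\|X\eta\|_{\partial\Omega}^2\big)+C\varepsilon^{-2}\|v\|^2.
\]
\end{lem}
\begin{proof}
Put $\psi=u_0\cdot v/\theta$. Since $v/\theta$ is irrotational and $X\theta=0$,
\begin{equation}
\theta\nabla\psi=Xv+B^Tv.
\label{eq:psi}
\end{equation}
Thus $\psi\in H^1(\Omega)$ and $\|\psi\|\le C\|v\|$. Let $G=\|\theta\nabla\psi\|$ and $\Delta=\|c_0\dvm v\|$. The divergence theorem for $|\psi|^2n$ gives
\begin{equation}
\|\psi\|_{\partial\Omega}^2\le C\|v\|\,(\|v\|+G).
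\label{eq:trace}
\end{equation}

For $\phi\in C_c^\infty(\bar\Omega)$ we have $(X+B^T)(\theta\nabla\phi)=\theta\nabla(X\phi)$. By formula~\eqref{eq:Green},
\[
(Xv-Bv,\theta\nabla\phi)=-(v,\theta\nabla X\phi)=\int_\Omega\mu\,(\dvm v)X\bar\phi-\int_{\partial\Omega}\mu\,\eta\,X\bar\phi.
\]
The surface divergence of $\mu u_0$ equals $-\mu\beta$, where $\beta=n\cdot Bn$ is defined on all of $\bar\Omega$. We integrate by parts on $\partial\Omega$ and apply formula~\eqref{eq:Green} to $\beta\bar\phi$, obtaining
\[
(Xv-Bv,\theta\nabla\phi)=\int_\Omega\mu\,(\dvm v)X\bar\phi+\int_{\partial\Omega}\mu\,\bar\phi\,X\eta-\int_\Omega\mu\big(v\cdot\nabla(\beta\bar\phi)+\beta\bar\phi\dvm v\big).
\]
By density, we may take $\phi=\psi$. Since $\mu=\rho_0\theta$, the first integral on the right is then bounded by $\mathrm{Ma}\,\Delta\,G$. With relation~\eqref{eq:psi}, we find that
\[
G^2\le\mathrm{Ma}\,\Delta\,G+C\|X\eta\|_{\partial\Omega}\|\psi\|_{\partial\Omega}+C\|v\|\,(G+\Delta+\|v\|).
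\]
Let $0<a<1/4$. Estimate~\eqref{eq:trace} and Young's inequality bound the second term on the right by $a\varepsilon\|X\eta\|^2_{\partial\Omega}+aG^2+C_a\varepsilon^{-2}\|v\|^2$, and the third by $aG^2+a\Delta^2+C_a\|v\|^2$. Hence
\[
(1-4a)G^2\le(\mathrm{Ma}^2+2a)\Delta^2+2a\varepsilon\|X\eta\|_{\partial\Omega}^2+C_a\varepsilon^{-2}\|v\|^2.
\]
Since $\|Xv\|^2\le(1+a)G^2+C_a\|v\|^2$, the claim follows by choosing $a$ small.
\end{proof}

\subsection{Well-posedness}
\begin{thm}
\label{th:well}
Assume that the flow is subsonic~\eqref{eq:sub} and that the wall satisfies~\eqref{eq:W}. There is a constant $C_0$, depending only on $\Omega$ and the background flow, with the following property. If $\sigma\ge\max\{\sigma_1,C_0/\varepsilon\}$, then for every $f\in L^2_\sigma(H)$ there is a unique weak solution $w$, and
\begin{equation}
\sigma\|w\|_\sigma+\|D_0w\|_\sigma+\|\delta p[w]\|_\sigma+\|n\cdot w\|_{L^2_\sigma(Y)}\le\frac{C_0}{\sigma}\|f\|_\sigma.
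\label{eq:energy}
\end{equation}
If $f$ vanishes for $t<t_0$, then so does $w$. In particular, this applies to condition~\eqref{eq:tension} with $\sigma_1=1$, for every passive impedance that satisfies the bounds~\eqref{eq:Zbounds}.
\end{thm}
\begin{proof}
Fix $s$ with $\sigma\ge\sigma_1$, and let $\Lambda=s+\Xd$. This is a normal operator that commutes with $P$. Its adjoint is $\Lambda^*=\bar s-\Xd$, and $\|\Lambda w\|\ge\sigma\|w\|$. Since $s+X=\Lambda+\Xo$ and $\bar s-X=\Lambda^*-\Xo$, Lemma~\ref{lem:split} yields
\begin{equation}
a_s(w,w')=(\Lambda w,\Lambda^*w')+(c_0\dvm w,c_0\dvm w')+b_s(\eta,\eta')+(Ew,w'),
\label{eq:diag}
\end{equation}
where $E=2\Xo\Lambda+[X,\Xo]+\Xo^2+M$.

For $w\in V$, we write $v=Qw$ and $z=Pw$. Both belong to $V$, and $v$ has the same weighted divergence and normal trace as $w$. The expression
\[
\en{w}^2=|s|^2\|v\|^2+\|\Xd v\|^2+\|c_0\dvm w\|^2+\|\eta\|_Y^2+\|\Lambda z\|^2
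\]
defines an equivalent norm on $V$, and
\begin{equation}
\sigma\|w\|+\|\Lambda w\|+\|(s+X)w\|+\|Ew\|\le C\en{w}.
\label{eq:control}
\end{equation}
We choose the test function
\[
Tw=s\,v+\sigma(\Lambda^*)^{-1}\Lambda z.
\]
The operator $(\Lambda^*)^{-1}\Lambda$ extends to a unitary function of $\Xd$, so it maps $D(X)\cap H_0$ onto itself. Thus $T$ is an isomorphism of $V$, and $\|Tw\|^2=|s|^2\|v\|^2+\sigma^2\|z\|^2\le\en{w}^2$.

We have $(\Lambda w,\Lambda^*Tw)=\bar s(\Lambda v,\Lambda^*v)+\sigma\|\Lambda z\|^2$ and
\[
(\Lambda v,\Lambda^*v)=s^2\|v\|^2+2s(\Xd v,v)-\|\Xd v\|^2,
\]
where $(\Xd v,v)$ is purely imaginary. Relations~\eqref{eq:diag},~\eqref{eq:control}, and~\eqref{eq:W} therefore give
\[
\Re a_s(w,Tw)\ge\sigma\Big(|s|^2\|v\|^2-\|\Xd v\|^2+\|c_0\dvm w\|^2+\|\eta\|_Y^2+\|\Lambda z\|^2\Big)-C\en{w}^2.
\]
Since $\Xd v=QXv$, Lemma~\ref{lem:Garding} and assumption~\eqref{eq:W} imply that
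\[
\|\Xd v\|^2\le\alpha\big(\|c_0\dvm w\|^2+\|\eta\|_Y^2\big)+C\varepsilon^{-2}\|v\|^2.
\]
We multiply this inequality by $1+c$, where $c\in(0,1)$ satisfies $(1+c)\alpha\le1-c$. It follows that the large bracket is at least $c\en{w}^2$ as soon as $\sigma\ge C_0/\varepsilon$ with $C_0$ large. Increasing $C_0$ if necessary, we obtain
\[
\Re a_s(w,Tw)\ge\tfrac12c\,\sigma\en{w}^2.
\]

By the Lax--Milgram lemma, applied to the form $a_s(\cdot,T\cdot)$, the operator defined by $a_s$ is an isomorphism from $V$ onto its antidual. So problem~\eqref{eq:weak} has a unique solution for each $s$. It satisfies $\en{\hat w(s)}\le C\sigma^{-1}\|\hat f(s)\|$, because $\|T\hat w\|\le\en{\hat w}$. The solution operator is holomorphic in $s$, since $a_s$ is, and it is uniformly bounded on $H$ in the half plane under consideration. Plancherel's theorem and estimate~\eqref{eq:control} now give existence, uniqueness, and estimate~\eqref{eq:energy}. The Paley--Wiener theorem gives causality.
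\end{proof}

We can now characterize well-posedness of the unmodified condition.

\begin{thm}
\label{th:iff}
Assume that the flow is subsonic, and that the passive impedance $Z$ satisfies the bounds~\eqref{eq:Zbounds}, is regular at every point of $\Gamma$, and is nowhere a spring. Then estimate~\eqref{eq:H} holds for some $\tau$ and $N$ if and only if $u_0=0$ on $\Gamma$. In that case it holds for all $\tau$ with $N=0$, and problem~\eqref{eq:P} is well-posed in the sense of Theorem~\ref{th:well}.
\end{thm}
\begin{proof}
Necessity is Theorem~\ref{th:ill}. If $u_0=0$ on $\Gamma$, then $X\eta=0$ for every $\eta\in L^2(\partial\Omega)$ that vanishes outside $\Gamma$. So the tension term in~\eqref{eq:b} is absent, and Theorem~\ref{th:well} applies to problem~\eqref{eq:P} with $\varepsilon=1$. A classical solution is a weak solution for every $\sigma>1$. By causality, it agrees for $t<\tau$ with the weak solution whose source is $f$ cut off at time $\tau$. Estimate~\eqref{eq:energy} then gives~\eqref{eq:H} with $N=0$.
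\end{proof}

\section{Thin boundary layers}
\label{sec:layers}
A real flow vanishes on the wall, and Theorem~\ref{th:iff} then gives well-posedness. The estimate cannot be uniform for thin boundary layers, however. Consider a straight duct $\Omega=\R\times\Sigma$ with constant $\rho_0$, $c_0$, and $p_0$, with $\varphi_0=0$, and with a liner on $\Gamma=\partial\Omega$ as in Theorem~\ref{th:iff}. Let $U_j(x_2,x_3)e_1$ be subsonic flows that vanish on the wall and converge pointwise in $\Sigma$ to a smooth flow $Ue_1$ that does not. A classical solution $w$ for the limit flow, with source $f$, is also a classical solution for the $j$th flow, with source
\[
f+2(U_j-U)\partial_t\partial_{x_1}w+(U_j^2-U^2)\partial_{x_1}^2w.
\]
This source tends to $f$ in $L^2((0,\tau)\times\Omega)$. By Theorem~\ref{th:ill}, the best constant in estimate~\eqref{eq:H} with $N=0$ therefore tends to infinity with $j$. This holds for every $\tau>0$ and every choice of profiles.

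\subsection{The modified Myers condition}
We return to the half space of Section~\ref{sec:modes}. Suppose that a boundary layer of thickness $\ell$ has velocity $UF(x_3/\ell)$, where $0\le F\le1$, and put
\[
q_F=s+i\kappa F(x_3/\ell),\qquad\delta_1=\int_0^\ell(1-F)\dd x_3>0,\qquad\delta_2=\int_0^\ell(1-F^2)\dd x_3\ge\delta_1.
\]
For constant density, the modified Myers condition~\cite{Br11,KhBr16} on the outer solution reads
\begin{equation}
(1+A\,\mathcal{I}_1)\,\delta p=(A+\mathcal{I}_0)\,n\cdot w,
\label{eq:mod}
\end{equation}
where
\[
\mathcal{I}_0=\rho_0\int_0^\ell(q_F^2-q^2)\dd x_3=\rho_0(\delta_2\kappa^2-2i\delta_1\kappa s),\qquad\mathcal{I}_1=\frac{|k|^2}{\rho_0}\int_0^\ell(q_F^{-2}-q^{-2})\dd x_3.
\]
In the notation of~\cite{Br11}, $\mathcal{I}_0=-\rho_0q^2\,\delta I_0$ and $\mathcal{I}_1=-|k|^2\,\delta I_1/(\rho_0q^2)$. The term $\rho_0\delta_2\kappa^2$ is the symbol of the tension in condition~\eqref{eq:tension}, with $\varepsilon=\rho_0\delta_2$. The term $\mathcal{I}_1$, on the other hand, creates a new instability.

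\begin{thm}
\label{th:mod}
Let $Z$ be passive, and assume that $Z(s)\to Z_\infty\in(0,\infty]$ as $s\to+\infty$ along the real axis. Then there are a streamwise wavenumber $k_1$ and a number $S_*$ with $\Re S_*>0$ such that, for all large $k_2$, equation~\eqref{eq:Pa} with condition~\eqref{eq:mod} has a normal mode with
\[
s=(S_*+o(1))\,k_2.
\]
In particular, the growth rates are unbounded for every fixed boundary layer thickness.
\end{thm}
\begin{proof}
By relations~\eqref{eq:mode}, the modes are the roots of
\begin{equation}
\rho_0q^2+A\,\rho_0q^2\mathcal{I}_1+(A+\mathcal{I}_0)\gamma=0.
\label{eq:moddisp}
\end{equation}
Fix $k_1$, put $d=2\delta_1\kappa$ and $s=k_2S$, and let $k_2\to\infty$ with $S$ in a compact subset of the right half plane. Then
\[
\rho_0q^2\mathcal{I}_1=|k|^2\left(\frac{id}{s}+O(|s|^{-2})\right),\qquad\mathcal{I}_0=-i\rho_0ds+O(1),\qquad\frac{\gamma}{k_2}\to\hat\gamma(S):=\left(1+\frac{S^2}{c_0^2}\right)^{1/2}.
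\]
Moreover, $Z(k_2S)\to Z_\infty$ uniformly. For $Z_\infty=\infty$ this follows from inequalities~\eqref{eq:Harnack} for the passive function $Z(k_2\,\cdot)$. For finite $Z_\infty$ it follows from the same inequalities and Vitali's theorem.

If $Z_\infty=\infty$, we divide equation~\eqref{eq:moddisp} by $k_2^2Z(k_2S)$. The left side converges locally uniformly to $S\hat\gamma(S)+id$. We choose $k_1$ so that $d>c_0/2$, and define $r>0$ by $\cosh r=2d/c_0$. Let $S_*=c_0\sinh(r/2-i\pi/4)$. Then $\Re S_*>0$, $\hat\gamma(S_*)=\cosh(r/2-i\pi/4)$, and $S_*\hat\gamma(S_*)=\frac12c_0\sinh(r-i\pi/2)=-id$.

If $Z_\infty<\infty$, we divide by $k_2^2$. The limit is
\[
\rho_0S^2+idZ_\infty+(Z_\infty-i\rho_0d)\,S\hat\gamma(S).
\]
By the implicit function theorem at $S=d=0$, this function has a zero $S_*=-id+2\rho_0d^2/Z_\infty+O(d^3)$. Its real part is positive if we choose $k_1$ so that $d\ne0$ is small.

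In both cases, Hurwitz's theorem gives roots of equation~\eqref{eq:moddisp} with $s/k_2\to S_*$.
\end{proof}

\begin{rmrk}
The theorem covers $Z=ms+R+K/s$ whenever $m>0$ or $R>0$, as well as the Helmholtz resonator model. It also holds in a circular duct of unit radius, with the azimuthal order $j$ in place of $k_2$. There, $\gamma$ is replaced by $aI_j'(a)/I_j(a)$, where $a=(k_1^2+q^2/c_0^2)^{1/2}$ and $I_j$ is the modified Bessel function. This quotient is asymptotic to $(j^2+a^2)^{1/2}$, uniformly for $a/j$ in compact subsets of the right half plane~\cite[Section 10.41]{DLMF}. The limit equations are therefore the same.\qed
\end{rmrk}

\subsection{A well-posed condition of the same accuracy}
Assume that $|U|<c_0$ and $Z(1)>0$, and consider the condition
\begin{equation}
\delta p=\left(A+\mathcal{I}_0-\frac{A^2\,\mathcal{I}_1}{(1+\ell s/c_0)^7(1+\ell^2|k|^2)}\right)n\cdot w.
\label{eq:new}
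\end{equation}
At fixed $k$ and $s$, with $\sigma>0$, we have $\mathcal{I}_0,\mathcal{I}_1=O(\ell)$. So the symbol in condition~\eqref{eq:new} differs from $(A+\mathcal{I}_0)/(1+A\mathcal{I}_1)$ by $O(\ell^2)$, which is the order already neglected in condition~\eqref{eq:mod}.

For $\sigma\ge1$, inequalities~\eqref{eq:Harnack} give
\[
\Re\big(\bar s(A+\mathcal{I}_0)\big)\ge\sigma\big(\tfrac12Z(1)+\rho_0\delta_2\kappa^2\big),\qquad|A|\le2Z(1)|s|^3.
\]
In addition, $|\mathcal{I}_1|\le2\ell|k|^2/\rho_0$. Hence $\bar s$ times the last term of the symbol is bounded independently of $s$ and $k$. The Fourier multiplier in condition~\eqref{eq:new} thus satisfies~\eqref{eq:W} for large $\sigma_1$, with $\varepsilon=\min\{1,\rho_0\delta_2\}$ and
\[
\|\eta\|_Y^2=\tfrac14Z(1)\|\eta\|^2_{\partial\Omega}+\rho_0\delta_2\|X\eta\|^2_{\partial\Omega}.
\]
By Theorem~\ref{th:well}, condition~\eqref{eq:new} is well-posed in three dimensions.

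\section{Discussion}
The ill-posedness of the Ingard--Myers condition is not a defect of particular impedance models. By Theorem~\ref{th:ill}, no passive, locally reacting model that absorbs sound can avoid it, however the impedance is continued to high frequencies. Curvature, shear, and a finite liner length do not help either. As long as the flow slips and the normal displacement is continuous, a passive and absorbing wall must couple neighboring points. Theorem~\ref{th:well} shows that coupling along the streamlines alone is enough, and that it may be arbitrarily weak.

Stability analyses in two dimensions, or at fixed azimuthal order, do not decide well-posedness in three dimensions. The remark in Section~\ref{sec:modes} and Theorem~\ref{th:mod} are two instances of this. The modes in Theorem~\ref{th:mod} have $k_2\ell\gg1$, so they do not contradict the accuracy of the modified Myers condition for long waves. They do matter for general data, and one should expect them in three-dimensional computations that resolve spanwise scales below the boundary layer thickness.

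Several questions are not answered here. Estimate~\eqref{eq:energy} allows exponential growth. By Theorem~\ref{th:ill}, some deterioration as $\varepsilon\to0$ is to be expected, but we have not shown that the rate $C_0/\varepsilon$ is optimal for a given liner. We have not treated pure springs on curved walls, and Theorem~\ref{th:well} does not cover supersonic flows or domains with artificial inlets and outlets. Finally, condition~\eqref{eq:new} is formulated only for a flat wall. On a curved wall, condition~\eqref{eq:tension} is well-posed, but we do not claim that it contains all first-order effects of a boundary layer.

\end{document}
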